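# Which extremal channels arise in multiple-access polarization

Claude

*Autonomous unpublished manuscript*

**Abstract.** Arıkan's construction is known to polarize a two-user multiple-access channel to five extremal channels, at the price of part of the rate region. This theorem is refined by studying which of the five occur. A monotone formula is given for the fraction of each intermediate extremal, along with a single-letter condition for that fraction to be positive. For linear channels the condition is also necessary. It is then shown that changing the matrix cannot remove the loss. If the inputs are binary and some pair of invertible matrices polarizes the channel without loss, then so does Arıkan's. Over every prime alphabet, almost no channel can be polarized without loss by linear maps.

## I. Introduction

Şaşoğlu, Telatar and Yeh [2] proved that Arıkan's transform [1], applied by both users of a multiple-access channel (MAC), yields channels that approach one of five extremals. Their theorem does not say which extremals appear. This matters, because the part of the dominant face that survives polarization is measured by the fraction of one extremal, the contention channel. They observed that the face can shrink, and asked whether another method of polarization would preserve it.

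Any one point of the face can be reached by polar codes if the rate splitting or the decoding order is tuned to that point [2], [3], [4]. Our concern is with a single decomposition into extremal MACs. For Arıkan's transform, Nasser and Telatar characterized the channels on which nothing is lost [5], and gave a condition under which a binary linear MAC loses all of its face but one point [6]. Nasser [7] restricted the possible extremals of channels with symmetries. We know of no converse that covers all linear transforms.

In Section III we sharpen the theorem of [2] by describing the weights of the extremals. In Section IV we let the users apply arbitrary invertible matrices, which need not be equal or recursive. We show that, apart from channels with a special algebraic form, a transform that keeps a corner of the dominant face produces only four of the five extremals, and hence keeps no other point of the face. For binary inputs and linear transforms, this answers the question of [2] completely.

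## II. Preliminaries

Let $q$ be prime, and take logarithms to the base $q$. Let $P$ be a MAC with inputs in $\mathbb F_q$ and an arbitrary output alphabet. Sums over outputs are read as integrals where necessary. The inputs $X,W$ are independent and uniform. Their posterior law given $Y=y$ is written $\mu_y(x,w)=\mu_y(x)\mu_y(w|x)$. We call $P$ *positive* if almost surely $\mu_Y(x,w)>0$ for all $x,w$.

The bounds on $R_1$, $R_2$ and $R_1+R_2$ form the triple
$$\mathcal K(P)=(I^{(1)},I^{(2)},I^{(12)})=\big(I(X;YW),\,I(W;YX),\,I(XW;Y)\big).$$
The dominant face has width $I^{(1)}+I^{(2)}-I^{(12)}=I(X;W|Y)$. The extremal triples are
$$M=\{(0,0,0),(0,1,1),(1,0,1),(1,1,1),(1,1,2)\}.$$
The width is $1$ for the contention channel $(1,1,1)$ and $0$ for the other four.

Given invertible $n\times n$ matrices $A,B$, put $U^n=AX^n$ and $V^n=BW^n$. Let $P_{(i)}$ be the MAC $U_iV_i\to Y^nU^{i-1}V^{i-1}$. By the chain rule, $\frac1n\sum_i\mathcal K(P_{(i)})$ agrees with $\mathcal K(P)$ in the last coordinate and is no larger in the first two.

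A sequence of pairs $(A,B)$ *polarizes* $P$ if, for every $\delta>0$, the fraction of $i$ with $\mathcal K(P_{(i)})$ farther than $\delta$ from $M$ tends to zero. It does so *without loss* if, in addition, $\frac1n\sum_i\mathcal K(P_{(i)})\to\mathcal K(P)$. In that case the fraction of contention channels tends to $I(X;W|Y)$.

For Arıkan's transform, the $P_{(i)}$ are the channels $P^{\mathbf s}$, $\mathbf s\in\{-,+\}^\ell$. Let $P_\ell$ be the channel reached after $\ell$ independent fair signs. For a line $L$ through the origin of $\mathbb F_q^2$, let $I_L(P)$ be the mutual information between $Y$ and the coset $(X,W)+L$.

**Theorem 1** ([2, Sections III, IV and Appendices B, C]). *The process $I^{(12)}(P_\ell)$ is a martingale and each $I_L(P_\ell)$ is a submartingale. Almost surely, $\mathcal K(P_\ell)$ converges to a point of $M$, each $I_L(P_\ell)$ converges to $0$ or $1$, and if $I^{(12)}(P_\ell)\to1$ then $I_L(P_\ell)\to1$ for some $L$.*

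This last line is unique, since $I_L+I_{L'}\le I^{(12)}$ for $L\ne L'$.

## III. Weights of the extremals

Let $\pi_L$ be the probability that $I^{(12)}(P_\ell)\to1$ and $I_L(P_\ell)\to1$. The two axes give the weights of $(1,0,1)$ and $(0,1,1)$. The other $q-1$ lines together give the weight of $(1,1,1)$. By the martingale property, $(1,1,2)$ has weight $\frac12\big(I^{(12)}(P)-\sum_L\pi_L\big)$. Thus the numbers $\pi_L$ determine the whole limit law.

Define
$$g_L(P)=2I_L(P)-I^{(12)}(P),\qquad 
\chi_d=\inf_{0<s<1}\frac1{q^2}\sum_{z\in\mathbb F_q^2}\sum_yP(y|z)^{1-s}P(y|z+d)^s,$$
and let $\chi_L=\max_{d\in L\setminus\{0\}}\chi_d$. For $q=2$ the infimum is attained at $s=1/2$, so $\chi_d$ is a Bhattacharyya parameter.

Call $P$ *linear* if its output is $(K,(X,W)+K)$, where $K$ is a random subspace of $\mathbb F_q^2$ independent of the inputs. For such a channel put $p_L=\Pr[K=L]$.

**Theorem 2.** *Let $P$ be any MAC and $L$ any line.*

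1. *$E[\max\{g_L(P_\ell),0\}]$ increases to $\pi_L$. In particular, $\pi_L>0$ if and only if $g_L(P^{\mathbf s})>0$ for some finite $\mathbf s$.*
2. *If $\chi_L>\chi_{L'}$ for every other line $L'$, then $\pi_L>0$.*
3. *If $P$ is linear, then $\pi_L>0$ if and only if $p_L>p_{L'}$ for every other line $L'$.*

*Proof.* By Theorem 1, $\max\{g_L(P_\ell),0\}$ is a bounded submartingale. Its limit is $1$ on the event defining $\pi_L$ and $0$ elsewhere. This proves part 1.

For part 2, take $\mathbf s=+\cdots+$ and $n=2^\ell$. Adding $d$ to the input $S$ of $P^{\mathbf s}$ adds $d$ to every $S_j=(X_j,W_j)$. The posterior odds of $S+d$ against $S$ are therefore
$$\lambda_d=\prod_{j\le n}\frac{P(Y_j|S_j+d)}{P(Y_j|S_j)}.$$
With entropies conditioned on the output of $P^{\mathbf s}$,
$$g_L(P^{\mathbf s})=H(S\mid S+L)-H(S+L)\ \ge\ \max_{d\in L\setminus\{0\}}E\log(1+\lambda_d)-\sum_{d\notin L}E\log(1+\lambda_d).$$
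Chernoff's theorem on the Bayes error of a binary hypothesis test [8] states that $(E\min\{1,\lambda_d\})^{1/n}\to\chi_d$. Since
$$\ln2\cdot\min\{1,t\}\le\ln(1+t)\le t^s/s\qquad(0<s<1),$$
we also have $(E\log(1+\lambda_d))^{1/n}\to\chi_d$. Hence $g_L(P^{\mathbf s})>0$ for large $\ell$, and part 1 applies.

For part 3, let $p_0$ and $p_2$ be the probabilities that $K$ has dimension $0$ and $2$. Then $\chi_L=p_L+p_2$, so sufficiency follows from part 2.

The channels $P^-$ and $P^+$ are equivalent to the linear channels with subspaces $K_1+K_2$ and $K_1\cap K_2$, where $K_1,K_2$ are independent copies of $K$. Thus $p_L^-=p_L(p_L+2p_0)$ and $p_L^+=p_L(p_L+2p_2)$. The two steps multiply $p_L-p_{L'}$ by nonnegative factors with average $p_L+p_{L'}+p_0+p_2\le1$. As $g_L=p_L-\sum_{L'\ne L}p_{L'}$, part 1 gives $\pi_L\le\max\{p_L-p_{L'},0\}$ for every $L'\neq L$. ∎

For $q=2$ and the diagonal line, the "only if" half of part 3 is the sufficient condition for total loss in [6]. The other half shows that this condition is necessary.

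## IV. Loss under linear transforms

Let $\omega=e^{2\pi i/q}$. Call an output $y$ *full* if $\mu_y(x)>0$ for every $x$.

**Definition 3.** $P$ is *resonant* if there are $\eta\ne0$ and $\xi$ in $\mathbb F_q$ such that, for almost every full $y$, the quantity $\omega^{\xi x}\sum_w\mu_y(w|x)\omega^{\eta w}$ does not depend on $x$.

The main result of this section is the following.

**Theorem 4.** *Suppose that $P$ is not resonant, and that $q=2$ or $P$ is positive. For every $\gamma>0$ there is a $\delta>0$ such that, for all $n$ and all invertible $A,B$ with*
$$\frac1n\sum_iI^{(2)}(P_{(i)})\ge I^{(2)}(P)-\delta,\tag{1}$$
*at most $\gamma n$ of the triples $\mathcal K(P_{(i)})$ lie within $\delta$ of $(1,1,1)$.*

**Corollary 5.** *Let $q=2$, or let $q=3$ and $P$ be positive. The following are equivalent.*

- *(a) Some sequence of pairs of matrices polarizes $P$ without loss.*
- *(b) Arıkan's transform polarizes $P$ without loss.*
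- *(c) $I(W-aX;X|Y)=I(X-bW;W|Y)=0$ for some $a,b\in\mathbb F_q$.*

*For every prime $q$ and every finite output alphabet with at least two letters, the channels satisfying (a) lie in a set of Lebesgue measure zero.*

The equivalence of (b) and (c) is due to [5]. The new implication is that (a) implies (c). It shows, for instance, that the binary-input Gaussian MAC cannot be polarized without loss by any linear transform.

*Proof of Corollary 5.* Assume (c) and take $A=B$. Given $Y^n$, the vector $V^n-aU^n$ is independent of $U^n$. Hence $\sum_iH(V_i|U^iV^{i-1}Y^n)=nH(W|XY)$, and $I^{(2)}$ is preserved. By symmetry so is $I^{(1)}$. This gives (b), and therefore (a).

Assume (a). If $I(X;W|Y)=0$, take $a=b=0$. Otherwise the contention channels have positive density. By Theorem 4, $P$ is resonant, and so is the channel with the users exchanged. For $q\le3$ the only nonzero frequencies are $\pm\eta$, so resonance gives $I(W-aX;X|Y)=0$ with $a=-\xi/\eta$. This proves (c).

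For the last claim, almost every channel is positive. Among positive channels, resonance at a given $(\xi,\eta)$ is a polynomial condition. It is not satisfied identically: it fails if some $P(y|\cdot,\cdot)$ is constant except at $(0,0)$. Finally, a nonresonant channel has $I(X;W|Y)>0$, so Theorem 4 excludes (a). ∎

The idea behind Theorem 4 is as follows. Under (1), the symbols of user 2 say almost nothing new about $X^n$. On a nonresonant channel, this forces them to say almost nothing about $W_j$ until $X_j$ is known. So $V_i$ can help in decoding $U_i$ only through the positions that become known at step $i$. There is at most one such position on average, and a bounded number of channel uses cannot make a reliable contention channel.

We first prove a version with an extra hypothesis. The *shape* of an output $y$ is the law $\mu_y(\cdot)$ of $X$, taken up to cyclic shift. Below, $o(1)$ denotes a quantity that tends to zero with $\delta$, uniformly in $n,A,B$.

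**Proposition 6.** *Let $P$ be nonresonant, and suppose that:*

- *(H1) almost every output is full or determines $X$;*
- *(H2) there are $w_0$, $\kappa>0$ and a set $\mathcal Y_0$ of outputs such that $\mu_y(x,w_0)\ge\kappa\mu_y(x)$ for all $x$ and all $y\in\mathcal Y_0$, and $\Pr[Y\in\mathcal Y_0\mid\text{shape of }Y]\ge\kappa$ almost surely.*

*If (1) holds and $\mathcal S=\{i:I^{(1)}(P_{(i)})\ge1-\delta\}$, then*
$$\frac1n\sum_{i\in\mathcal S}H(U_i|U^{i-1}Y^n)=o(1).$$

The proof needs some auxiliary variables and two lemmas. Its use of leave-one-out posteriors is borrowed from EXIT analysis [9]. Until the end of the proof, $X,W,Y$ denote vectors of length $n$, and $\epsilon\in(0,1/2)$ is fixed.

*Dithers.* Let $C,D$ be independent and uniform on $\mathbb F_q^n$. Put $\tilde X=X+C$ and $\tilde W=W+D$, and redefine $U=A\tilde X$ and $V=B\tilde W$. By linearity, a receiver who knows $C$ and $D$ sees the same channels $P_{(i)}$. To a receiver who lacks $D_k$, the symbol $\tilde W_k$ is pure noise.

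*Test set.* Let $R$ contain each position independently with probability $\epsilon$, and put $R_j=R\cup\{j\}$.

*Hints.* Choose $\nu>0$ so that $\Pr[0<\min_x\mu_{Y_k}(x)<2\nu]\le\epsilon$. Call position $k$ *soft* if $\min_x\mu_{Y_k}(x)\ge2\nu$. From $(X_k,Y_k)$ we generate a hint $Z_k$ and a hidden variable $N_k\in\mathbb F_q\cup\{*\}$. If $k$ is not soft, the hint is $X_k$ and $N_k=*$. If $k$ is soft, put $t=\nu/\mu_{Y_k}(X_k)\le1/2$ and proceed as follows:

- with probability $1-\epsilon$, the hint is empty and $N_k=X_k$;
- with probability $\epsilon t$, $N_k$ is drawn afresh from $\mu_{Y_k}(\cdot)$ and the hint is $X_k-N_k$;
- with probability $\epsilon(1-t)$, the hint is $X_k$ and $N_k=*$.

The hint also tells which case occurred. Given $Y_k$ and the second case, $X_k$ is uniform. We therefore have:

- (h1) $I(X_k;Z_k|Y_k)\le2\epsilon$.
- (h2) Given $(Y_k,Z_k)$, the posterior probability of the value $X_k+e$ is $\mu_{Y_k}(N_k+e)$, or $\mathbf 1\{e=0\}$ if $N_k=*$.
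- (h3) Given $Y_k$, with $k$ soft, every value of $(X_k,N_k)$ has probability at least $\epsilon\nu^2$.

*Decoding times.* Let $u_j(t)$ be the entropy of the posterior law of $\tilde X_j$ given
$$R_j,\qquad (Y_k,C_k,Z_k)_{k\notin R_j},\qquad \tilde X_{R_j\setminus\{j\}},\qquad U^t.\tag{2}$$
The words compatible with $U^t$ are those $\tilde X+e$ for which the first $t$ entries of $Ae$ vanish. By (h2), the random variable $u_j(t)$ is thus a function of $R_j$ and $(Y_k,N_k)_{k\notin R_j}$. Define
$$\tau_j=\min\{t:E[u_j(t)\mid R_j,Y_{R_j^c}]\le2\epsilon\}\in\{1,\dots,n\}.$$
This time depends only on $R_j$ and on the shapes of the outputs outside $R_j$. Finally put
$$u_j=u_j(\tau_j-1),\qquad v_j=1-H(D_j\mid V^{\tau_j-1},D_{R_j^c}),$$
where the last entropy is computed with $(X,Y,R_j)$ held fixed. Just before time $\tau_j$, then, $u_j$ measures how uncertain user 1's $j$th input is, and $v_j$ measures how visible user 2's is. Neither depends on whether $j\in R$.

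**Lemma 7.** $\frac1n\sum_jE[u_jv_j]=o(1)$.

*Proof.* Consider a conversation heard by a receiver who starts with $(Y,C,R,Z_{R^c})$. All information quantities in this proof are conditioned on these variables, unless stated otherwise. User 2 first announces $D_{R^c}$. Then, for $i=1,\dots,n$:

- for each $j\in R$ with $\tau_j=i$, in increasing order, user 2 announces $D_j$ and then user 1 announces $\tilde X_j$;
- user 1 announces $U_i$, and then user 2 announces $V_i$.

The order of the messages depends only on $(R,Y_{R^c})$.

The messages of user 1 are together equivalent to $X$. Expand the entropy of the conversation once chronologically, and once with the messages of user 1 first. This gives the conservation law of directed information [10]:
$$\sum_{m\text{ of user 1}}I(m;\text{past of user 2}\mid\text{past of user 1})=\sum_{m\text{ of user 2}}I(m;X\mid\text{past}).\tag{3}$$
The left side can only grow if all of $D$ is announced at the start. For that modified conversation, the right side is at most
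$$\sum_iH(V_i|U^iV^{i-1}YCD)-H(W|XY),$$
with no other conditioning, and this is at most $\delta n$ by (1). So both sides of (3) are at most $\delta n$.

Condition on $j\in R$. Let $\mathcal A$ consist of the initial information and the messages of user 1 before $\tilde X_j$. Let $\mathcal B$ consist of the messages of user 2 before $D_j$. Put
$$a_j=I(\tilde X_j;\mathcal BD_j|\mathcal A),\qquad b_j=I(D_j;X|\mathcal A\mathcal B).$$
By (3), $\frac1n\sum_j(a_j+b_j)\le2\delta/\epsilon$.

Let $\mathcal A^\circ$ be $\mathcal A$ with $(Y_j,C_j)$ removed. Let $\alpha$ be the posterior of $\tilde X_j$ given $\mathcal A^\circ$ alone, and $\Lambda$ the posterior of $(\tilde X_j,\tilde W_j)$ given $(\mathcal A^\circ,\mathcal B)$ alone. These data depend on position $j$ only through $\tilde X_j$ and $(\tilde X_j,\tilde W_j)$, respectively. If $(Y_j,C_j,D_j)=(y,c,d)$, the posteriors of $\tilde X_j$ given $\mathcal A$ and given $(\mathcal A,\mathcal B,D_j)$ are therefore proportional to
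$$f(x)=\alpha(x)\mu_y(x-c)\quad\text{and}\quad f'(x)=\sum_w\Lambda(x,w)\mu_y(x-c,w-d).\tag{4}$$
Hence $a_j\ge E\,\Gamma(\alpha,\Lambda)$, where $\Gamma$ is the divergence defined in Appendix A.

Write $\phi(\Lambda)=1-H_\Lambda(\tilde W_j|\tilde X_j)$. Fix $\theta>0$, and let $F$ be the event $H(\alpha)\ge\theta$. Lemma 9 of Appendix A gives
$$E[\mathbf 1_F\,\phi(\Lambda)]\le\theta+K_\theta a_j.$$

For fixed $(\mathcal A^\circ,\mathcal B)$, the variables $(Y_j,C_j,W_j)$ are independent of $\tilde W_j$ given $\tilde X_j$. Consequently
$$H(D_j|Y_jC_j)\ge H(D_j|Y_jC_jW_j\tilde X_j)=1-\phi(\Lambda).$$
Conditioning further on $X$ lowers this entropy by $b_j$ on average. Also, $\mathcal B$ contains $(V^{\tau_j-1},D_{R^c})$, and $\mathcal A$ is independent of $(W,D)$ given $(X,Y,R)$. It follows that
$$E[\mathbf 1_Fv_j]\le\theta+K_\theta a_j+b_j.$$

On the other hand, adjoining $\mathcal A^\circ$ to the data (2) at $t=\tau_j-1$ does not change the posterior of $\tilde X_j$. So $E[u_j|\mathcal A^\circ]\le H(\alpha)$, and $E[\mathbf 1_{F^c}u_j]\le\theta$. Since $u_j,v_j\in[0,1]$,
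$$E[u_jv_j]\le2\theta+K_\theta a_j+b_j.$$
Average over $j$, and let $\delta$ and then $\theta$ tend to zero. ∎

The hints were introduced to rule out that $u_j$ and $v_j$ are large on disjoint events.

**Lemma 8.** $\frac1n\sum_jE[v_j]\le\epsilon+o(1)$.

*Proof.* Condition on $R_j$, on $Y$, and on every $X_k$ for which $k$ lies in $R_j$ or is not soft. Then $v_j$ is a function of the remaining $X_k$, and $u_j$ is a function of the corresponding $N_k$. By the choice of $\tau_j$, the event $u_j\ge\epsilon$ has conditional probability at least $\epsilon$.

Apply Lemma 10 of Appendix B, using (h3), and remove the conditioning by Jensen's inequality. With $\beta=4/(\epsilon\nu^2)$, this gives
$$E[u_jv_j]\ge\epsilon^2\Pr[u_j\ge\epsilon,\ v_j\ge\epsilon]\ge\epsilon^2\big(\epsilon\Pr[v_j\ge\epsilon]\big)^\beta.$$
By Lemma 7 and convexity, the average of $\Pr[v_j\ge\epsilon]$ over $j$ is $o(1)$. ∎

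*Proof of Proposition 6.* Put
$$\mathcal O=(Y,C,R),\qquad J_i=\{j\notin R:\tau_j\le i\},\qquad m_i=|J_i\setminus J_{i-1}|.$$

We first show that at step $i$ the receiver needs only the dithers $D_{J_i}$. Expand $H(UVD_{R^c}|\mathcal O)$ in the order $D_{J_1},\,U_1V_1,\,D_{J_2\setminus J_1},\,U_2V_2,\dots$. Given $\mathcal O$, the term of $D_j$ is at least $E[1-v_j|\mathcal O]$. The total is at most $n+H(UV|D\mathcal O)$. Thus
$$\sum_iI(U_iV_i;D\mid U^{i-1}V^{i-1}D_{J_i}\mathcal O)\le E|R|+\sum_jE[v_j].$$
For $i\in\mathcal S$ we have $H(U_i|U^{i-1}V^iD\mathcal O)\le\delta$. With Lemma 8, we obtain
$$\frac1n\sum_{i\in\mathcal S}H(U_i\mid U^{i-1}V^iD_{J_i}\mathcal O)\le2\epsilon+o(1).\tag{5}$$

Next we bound these entropies from below. If $Y_k\in\mathcal Y_0$ and $W_k=w_0$, mark position $k$ with probability $\kappa/\mu_{Y_k}(w_0|X_k)$. Given $(X,\mathcal O)$, position $k$ is then marked with probability $\kappa\mathbf 1\{Y_k\in\mathcal Y_0\}$, whatever $X$ is.

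Let $\Omega_i$ be the event that all of $J_i\setminus J_{i-1}$ is marked. On $\Omega_i$, we have $W_k=w_0$ on that set, while $\tilde W_k$ is pure noise outside $J_i$. Hence, on $\Omega_i$, the pair $(V,D_{J_i})$ is independent of $X$ given $(X_{J_{i-1}},\mathcal O)$.

Let $h_i$ be the value of $H(U_i|U^{i-1}X_{J_{i-1}})$ computed with $\mathcal O$ held fixed. Both $h_i$ and the sets $J_i$ depend only on $R$ and the shapes. So (H2) gives
$$H(U_i\mid U^{i-1}V^iD_{J_i}\mathcal O)\ge E[\mathbf 1_{\Omega_i}h_i]\ge E[\kappa^{2m_i}h_i].$$
For any $m\geq 1$, at most $n/m$ indices have $m_i>m$. By (5),
$$\frac1n\sum_{i\in\mathcal S}E[h_i]\le\frac1m+\kappa^{-2m}\big(2\epsilon+o(1)\big).\tag{6}$$

It remains to remove $X_{J_{i-1}}$ from the conditioning. By (h1), $H(X|\mathcal OZX_R)\ge H(X|\mathcal O)-3\epsilon n$. Expand the left side in the order $U_1,\,X_{J_1},\,U_2,\,X_{J_2\setminus J_1},\dots$. The term of $U_i$ is at most $E[h_i]$. The term of each $X_j$ is at most $2\epsilon$, by the definition of $\tau_j$. Therefore
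$$\sum_i\big(H(U_i|U^{i-1}\mathcal O)-E[h_i]\big)\le5\epsilon n.$$
Every term of this sum is nonnegative. Combining it with (6), the quantity in the proposition is at most
$$5\epsilon+\frac1m+\kappa^{-2m}\big(2\epsilon+o(1)\big).$$
Choose $m$ large, then $\epsilon$ small, and then $\delta$ small. ∎

*Proof of Theorem 4.* Hypothesis (H1) is automatic. We arrange (H2) by giving the receiver a little side information about $X$.

For some $w_0$ and $\kappa_1>0$, the set
$$\mathcal Y_1=\{y:\mu_y(x,w_0)\ge\kappa_1\text{ for all }x\}$$
has positive probability. This is clear if $P$ is positive. If it failed for $q=2$, almost every full output would determine $X+W$, and $P$ would be resonant.

Fix $\theta\in(0,1/2)$. When $Y\in\mathcal Y_1$, raise a flag with probability $\theta\kappa_1/\mu_Y(X)\le\theta$. If the flag is raised, also hand the receiver a fresh uniform symbol $C'$, and the output of an independent use of $P$ whose inputs are $X+C'$ and a fresh uniform symbol. Call the resulting channel $P'$. It satisfies (H1). It is not resonant, because every full output of $P$ still occurs unflagged as a full output, with the same $\mu_y(w|x)$.

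Given $Y$ and a raised flag, $X$ is uniform. The shape of a flagged output therefore has the same law $\Pi$ as the shape of an output of $P$. Let $c>0$ be the probability of a flag, and let $\mathcal Y_0$ be the set of outputs of $P'$ with $Y\in\mathcal Y_1$. Any set $T$ of shapes receives mass at least $c\,\Pi(T)$ from $\mathcal Y_0$, and at most $\Pi(T)$ from its complement. So (H2) holds with $\kappa=\min\{\kappa_1,c/(1+c)\}$.

The side information is independent of $W$ given $(X,Y)$. It leaves $I^{(2)}(P)$ unchanged, and can only increase $I^{(1)}(P_{(i)})$ and $I^{(2)}(P_{(i)})$. Hence $P'$ satisfies (1), and its set $\mathcal S$ contains that of $P$. The side information lowers $H(X|Y)$ by an amount $r(\theta)$ that tends to zero with $\theta$. Proposition 6, applied to $P'$, thus gives for $P$
$$\frac1n\sum_{i\in\mathcal S}H(U_i|U^{i-1}Y^n)\le r(\theta)+o(1).$$
If $\mathcal K(P_{(i)})$ is within $\delta$ of $(1,1,1)$, then $i\in\mathcal S$ and
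$$H(U_i|U^{i-1}Y^n)\ge1+I^{(2)}(P_{(i)})-I^{(12)}(P_{(i)})\ge1-2\delta.$$
Taking $\theta$ and then $\delta$ small completes the proof. ∎

## V. Discussion

For binary inputs, a change of matrices cannot eliminate the loss, but it can reduce it. Let $Y=(T,X+TW)$, with $T$ a fair bit. This channel is linear, and two lines have probability $1/2$ each. By Theorem 2, Arıkan's transform produces no contention channels.

Now take three uses of the channel, with
$$U_1=X_1+X_2,\quad U_2=X_1+X_3,\quad V_1=W_1+W_2+W_3,\quad V_2=W_2.$$
Checking the eight values of $T^3$ shows that $P_{(2)}$ is linear, with probabilities $3/8$, $2/8$ and $1/8$ on the lines $u=v$, $u=0$ and $v=0$. By Theorem 2 again, following this step with Arıkan's recursion retains a segment of positive length.

Several questions remain open. We do not know whether such a segment can be retained whenever $I(X;W|Y)>0$. Corollary 5 does not cover nonpositive channels for $q\ge3$, or resonant channels for $q\ge5$. It also says nothing about nonlinear bijections, since linearity is what makes $u_j$ a function of the variables $N_k$.

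## Appendix A

For laws $\alpha$ on $\mathbb F_q$ and $\Lambda$ on $\mathbb F_q^2$, let $f,f'$ be as in (4), and let $|f|,|f'|$ be their total masses. Define
$$\Gamma(\alpha,\Lambda)=E\Big[\mathbf 1\{Y\text{ full}\}\sum_{c,d}|f'|\;D_{\mathrm{KL}}\Big(\frac{f'}{|f'|}\,\Big\|\,\frac f{|f|}\Big)\Big],$$
where $y=Y$ is a single output of $P$. Note that $|f'|$ is the density of $(Y_j,C_j,D_j)$ under the prior $\Lambda$, relative to the law of $Y$ times counting measure.

**Lemma 9.** *Let $P$ be nonresonant. For every $\theta>0$ there is a $K_\theta$ such that $H(\alpha)\ge\theta$ implies $\phi(\Lambda)\le\theta+K_\theta\Gamma(\alpha,\Lambda)$.*

*Proof.* By Fatou's lemma, $\Gamma$ is lower semicontinuous. By compactness, it suffices to show that $\Gamma(\alpha,\Lambda)=0$ and $H(\alpha)>0$ imply $\phi(\Lambda)=0$.

If $\Gamma=0$, then for almost every full $y$ and all $c,d$,
$$\sum_w\Lambda(x,w)\mu_y(w-d\,|\,x-c)=\alpha(x)\,\zeta(y,c,d),$$
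with $\zeta$ independent of $x$. Summing over $d$ shows that $\alpha$ is the first marginal of $\Lambda$.

Fix $\eta\ne0$, and put
$$\hat\mu_y(z)=\sum_w\mu_y(w|z)\omega^{\eta w},\qquad l_x=\sum_w\Lambda(w|x)\omega^{-\eta w}.$$
A Fourier transform in $d$ shows that $l_x\hat\mu_y(x-c)$ is the same for all $x$ in the support of $\alpha$.

Suppose that $l_x\ne0$ for one such $x$, and let $x+e$ be another point of the support. With $\rho=l_{x+e}/l_x$, we get $\hat\mu_y(z)=\rho\,\hat\mu_y(z+e)$ for all $z$. Iterating $q$ times, either $\hat\mu_y$ vanishes for almost every full $y$, or $\rho=\omega^{\xi e}$ for some $\xi$. As $e$ generates $\mathbb F_q$, both cases make $P$ resonant.

So $l_x=0$ for every $\eta\ne0$ and every $x$ in the support. Each $\Lambda(\cdot|x)$ is therefore uniform, and $\phi(\Lambda)=0$. ∎

## Appendix B

The following is a form of reverse hypercontractivity [11]. We include a short proof based on the coupling formulation of [12].

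**Lemma 10.** *Let $(S_k,T_k)$ be finitely many independent pairs with values in finite product sets, every value having probability at least $c$. For any sets $E,F$,*
$$\Pr[S\in E,\ T\in F]\ge\big(\Pr[S\in E]\Pr[T\in F]\big)^{4/c}.$$

*Proof.* Divergences in this proof are in nats. Consider first a single pair with law $p$. Given laws $r_S,r_T$, put $\Delta=\|r_S-p_S\|_1+\|r_T-p_T\|_1$. Modifying each coordinate by a maximal coupling gives a law $r$ with marginals $r_S,r_T$ and $\|r-p\|_1\le\Delta$. The $\chi^2$ bound and Pinsker's inequality yield
$$D_{\mathrm{KL}}(r\|p)\le\frac{\Delta^2}c\le\frac4c\big(D_{\mathrm{KL}}(r_S\|p_S)+D_{\mathrm{KL}}(r_T\|p_T)\big).$$

For several pairs, couple the conditional laws of $S_k$ and $T_k$ given their own pasts in this way, one $k$ at a time. By the chain rule, the inequality between the outer terms still holds.

Finally, take $r_S$ and $r_T$ to be the laws of $S$ given $S\in E$ and of $T$ given $T\in F$. Then $r$ is supported on $E\times F$, so $D_{\mathrm{KL}}(r\|p)\ge-\ln p(E\times F)$. The claim follows. ∎
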